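\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),itemsep=0pt,topsep=2pt}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scM}{{\mathscr{M}}}
\newcommand{\scY}{{\mathscr{Y}}}
\newcommand{\wC}{{\widehat{\mathscr{C}}}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wtau}{{\widehat{\tau}}}
\newcommand{\cC}{\check{C}}
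\newcommand{\sSet}{{\mathrm{sSet}}}
\newcommand{\opp}{{\mathrm{op}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\qen}{\hfill$\triangleleft$}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RMap}{RMap}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hoRan}{hoRan}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\textbf{Extending Homotopy Sheaves by One Plus Construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theorem of Bunk states that homotopy right Kan extension along the Yoneda embedding turns homotopy sheaves on a site into homotopy sheaves for the local epimorphisms of presheaves. We give a short, direct proof, in which a single plus construction produces an explicit homotopy inverse to the descent map. It applies to all Grothendieck topologies, to all closed sites, and more generally whenever the refinements provided by the coverage axiom form a contractible poset. For an arbitrary coverage it proves the theorem once sheaves are required to satisfy descent for every sieve containing a covering. Some such proviso is unavoidable: we construct a coverage for which the unqualified statement is false.
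\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

Bundles, gerbes and their higher analogues are often specified only on a category $\scC$ of test spaces, as a homotopy sheaf $F$ for a coverage $\tau$. Generalised spaces are the objects of the category $\wC$ of presheaves of sets on $\scC$. One evaluates $F$ on such a space $X$ by homotopy right Kan extension along the Yoneda embedding $\scY \colon \scC \to \wC$,
\begin{equation*}
	(\hoRan_\scY F)(X) = \holim_{(\scY_c \to X) \,\in\, (\scC_{/X})^\opp} F(c)\,.
\end{equation*}
Generalised spaces have their own coverage $\wtau$, which consists of the $\tau$-local epimorphisms. This raises two questions:
\begin{enumerate}
\item How does one glue sections of $\hoRan_\scY F$ along a $\tau$-local epimorphism?
\item Which property of $\tau$ makes this possible?
\end{enumerate}

Let $\scM$ be a simplicial model category which is left proper and either cellular or combinatorial. We write $\Fun(\scC^\opp,\scM)^\tau$ and $\Fun(\wC^\opp,\scM)^\wtau$ for the \v{C}ech localisations of the projective model structures, and call their fibrant objects \emph{$\tau$-sheaves} and \emph{$\wtau$-sheaves}. The main theorem of Bunk's paper~\cite[Thm.~1.1]{Bunk} is that $\hoRan_\scY$ is computed by a right Quillen functor between them.

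The axiom for a coverage says that, for each covering sieve $T$ and each morphism $g$, the poset of covering sieves contained in $g^*T$ is non-empty. We call $\tau$ a \emph{homotopy coverage} if these posets are weakly contractible. Every Grothendieck topology is a homotopy coverage. So is every coverage which is stable under pullback, and every coverage which is closed in the sense of~\cite{Bunk}, such as the good open coverings of cartesian spaces (Example~\ref{eg:coverages}).

\begin{theorem}
\label{st:main}
For every homotopy coverage $\tau$ on a small category $\scC$, the functors~\eqref{eq:Re and S} form a Quillen adjunction
\begin{equation}
\label{eq:main}
	Re_\scM : \Fun(\wC^\opp,\scM)^\wtau \rightleftarrows \Fun(\scC^\opp,\scM)^\tau : S_\scM\,,
\end{equation}
and $S_\scM F \cong \hoRan_\scY F$ for each objectwise fibrant $F$.
\end{theorem}

The same argument settles the case of an arbitrary coverage $\tau$. Let $\tau^\sharp$ be the coverage of all sieves which contain a $\tau$-covering. It has the same local epimorphisms as $\tau$.

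\begin{theorem}
\label{st:general}
Let $\tau$ be any coverage on $\scC$, and let $F \colon \scC^\opp \to \scM$ be objectwise fibrant. Then $S_\scM F \cong \hoRan_\scY F$ is a $\wtau$-sheaf if and only if $F$ is a $\tau^\sharp$-sheaf. Consequently:
\begin{enumerate}
\item The adjunction~\eqref{eq:main} is always Quillen if its right-hand side is localised at $\tau^\sharp$.
\item It is Quillen as written if and only if every $\tau$-sheaf is a $\tau^\sharp$-sheaf.
\end{enumerate}
\end{theorem}

Bunk states his theorem for a `Grothendieck coverage'. If this term is taken to mean a Grothendieck topology, as in~\cite{GM}, then Theorem~\ref{st:main} contains his statement. The definition in~\cite[Sec.~2]{Bunk}, however, admits all coverages. We do not prove that~\eqref{eq:main} is Quillen in that generality, because this is false.

\begin{theorem}
\label{st:counterexample}
There exist a countable poset $\scC$, a coverage $\tau$ on $\scC$ and a $\tau$-sheaf $F \colon \scC^\opp \to \sSet$ such that $\hoRan_\scY F$ is not a $\wtau$-sheaf.
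\end{theorem}

The discrepancy arises in~\cite[Sec.~3.1]{Bunk}, where a theorem of Dugger, Hollander and Isaksen about Grothendieck topologies is quoted for coverages. It does not affect the applications in~\cite[Sec.~4]{Bunk}, which use the closed site of cartesian spaces. Nor does it affect the quasi-categorical results of~\cite[Sec.~5]{Bunk}, which concern topologies and are not treated here.

The proof in~\cite{Bunk} rests on the theorem just mentioned~\cite[Cor.~A.3]{DHI}: \v{C}ech nerves of local epimorphisms are \v{C}ech-local equivalences. That result is obtained by an analysis of the small object argument. One can instead use that sheafification is left exact, which Lurie proves by iterating the plus construction transfinitely~\cite[Sec.~6.2.2]{HTT}. The shortest route we know of uses universality of colimits in presheaves of spaces, in the manner of Hoyois~\cite[App.~C]{Hoyois}. All three need descent for the pullbacks of covering sieves as an input. For good open coverings this is part of what has to be proved, since they are not stable under pullback. Glass and Minichiello~\cite{GM} treat that site and several related ones, where they establish the stronger property of hyperdescent by refining hypercovers of paracompact spaces.

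We replace these ingredients by Lemma~\ref{st:extension}, which handles the stable and the unstable cases alike. A sheaf is a retract of its own plus construction, and the retraction gives formulas for the glued section and for the required homotopy. No sheafification, hypercovers or universality of homotopy colimits are needed. The plus construction, and the way in which it receives locally defined sections, are classical; see~\cite[Exp.~II]{SGA4} for sets and~\cite[Sec.~6.2.2]{HTT} for spaces. The functors $Re_\scM$ and $S_\scM$, the comparison with $\hoRan_\scY$ and the reduction from $\scM$ to simplicial sets are Bunk's, and we reprove what we need of them. The presheaf in Theorem~\ref{st:counterexample} is built from the example in~\cite[Ex.~A.10]{DHI}, which goes back to Simpson.

Theorems~\ref{st:main} and~\ref{st:general} are proved in Section~\ref{sec:descent}. Section~\ref{sec:counterexample} contains the counterexample and is not used in their proofs.

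\subsection*{Conventions}

\paragraph*{Sizes.}
We fix two nested universes, of small and of large sets. The category $\scC$ is small and $\wC$ consists of presheaves of small sets, so that $\wC$ is large. Simplicial sets may be large, and the assumptions on $\scM$ refer to the larger universe.

\paragraph*{Mapping spaces.}
We write $\Map$ for simplicial hom objects and $\RMap$ for derived mapping spaces. In diagram categories the latter refer to the objectwise weak equivalences. Presheaves of sets are regarded as discrete simplicial presheaves.

\paragraph*{Background results.}
Besides the basic properties of model categories and homotopy (co)limits, we use the following facts. None of them involves a site.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F:inj}
Simplicial presheaves carry the \emph{injective} simplicial model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise~\cite[Prop.~A.2.8.2]{HTT}. Thus, for injectively fibrant $G$, the functor $\Map(-,G)$ computes $\RMap(-,G)$ and sends monomorphisms to Kan fibrations.

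\item \label{F:cofinal}
Let $J \subset I$ be a full subposet such that $\{j \in J : j \geq i\}$ is weakly contractible for each $i \in I$. Then restriction to $J$ preserves, up to weak equivalence, homotopy colimits of diagrams $I \to \sSet$ and homotopy limits of diagrams $I^\opp \to \sSet$ of Kan complexes~\cite[Thm.~19.6.7]{Hirschhorn}.

\item \label{F:Q}
For $X \in \wC$, the simplicial presheaf $QX$ with $(QX)_n = \coprod_{\scY_{c_0} \to \cdots \to \scY_{c_n} \to X} \scY_{c_0}$ is a projectively cofibrant replacement of $X$~\cite[Sec.~2]{Dugger}.

\item \label{F:loc}
A Quillen adjunction between left proper model categories descends to given left Bousfield localisations if and only if its right adjoint preserves local objects~\cite[3.1.6, 3.3.18, 3.4.1]{Hirschhorn}.
\end{enumerate}

\section{Coverages and local epimorphisms}
\label{sec:coverages}

The \emph{\v{C}ech nerve} of a morphism $\pi \colon Y \to X$ in $\wC$ is the simplicial presheaf $\cC\pi$ whose $n$-th level is the $(n{+}1)$-fold fibre product of $Y$ over $X$.

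\begin{lemma}
\label{st:Cech}
The augmentation $\cC\pi \to \im\pi$ is an objectwise weak equivalence.
\end{lemma}

\begin{proof}
Its fibre over $x \in (\im\pi)(c)$ is the nerve of the groupoid with object set $\pi^{-1}(x) \neq \emptyset$ and exactly one morphism between any two objects. This nerve is contractible.
\end{proof}

A \emph{sieve} on $c \in \scC$ is a subpresheaf of $\scY_c$. The \v{C}ech nerve of a family $\{c_i \to c\}$ is that of $\coprod_i \scY_{c_i} \to \scY_c$, and the image of this morphism is the sieve generated by the family. By Lemma~\ref{st:Cech}, descent for a family depends only on this sieve, so we describe coverages in terms of sieves. A subpresheaf $A \subset X$ and an element $x \in X(c)$ determine the sieve $x^*A = \scY_c \times_X A$ on $c$.

\begin{definition}
\label{def:coverage}
Let $\tau$ assign to each $c \in \scC$ a set $\tau(c)$ of sieves on $c$, with $\scY_c \in \tau(c)$. For $T \in \tau(c)$ and $g \colon d \to c$ consider the poset
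\begin{equation}
\label{eq:refinements}
	\{\, T' \in \tau(d) : T' \subset g^*T \,\}\,.
\end{equation}
\begin{enumerate}
\item We call $\tau$ a \emph{coverage} if all these posets are non-empty (see~\cite[Sec.~C2.1]{Johnstone}, \cite[Sec.~2]{Bunk}).
\item We call $\tau$ a \emph{homotopy coverage} if they are all weakly contractible.
\end{enumerate}
\end{definition}

\begin{example}
\label{eg:coverages}
A coverage is a homotopy coverage in each of the following cases.
\begin{enumerate}
\item Covering sieves are stable under pullback. Then $g^*T$ is the largest element of~\eqref{eq:refinements}. This includes Grothendieck topologies, and pretopologies in the sense of~\cite{SGA4}.

\item Any two covering sieves on an object contain a common covering sieve. Then~\eqref{eq:refinements} is cofiltered, and hence weakly contractible.

\item The site is \emph{closed}~\cite[Sec.~2]{Bunk}: every composite $\{c_{ij} \to c_i \to c\}$ of coverings is refined by a covering. Indeed, let $T, T' \in \tau(c)$, with $T$ generated by the covering $\{f_i \colon c_i \to c\}$. Choose a covering of each $c_i$ inside $f_i^*T'$. A covering which refines the composite lies in $T \cap T'$, so~(2) applies.
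\qen
\end{enumerate}
\end{example}

\begin{definition}
Let $\tau$ be a coverage. We let $\tau^\sharp(c)$ be the set of sieves on $c$ which contain a member of $\tau(c)$. A morphism $\pi \colon Y \to X$ in $\wC$ is a \emph{$\tau$-local epimorphism} if $x^*(\im\pi) \in \tau^\sharp(c)$ for all $c \in \scC$ and $x \in X(c)$. These morphisms are the coverings of $\wtau$.
\end{definition}

By the coverage axiom, $\tau^\sharp$ is stable under pullback. Hence $\tau^\sharp$ is always a homotopy coverage, and the inclusion $R \subset \scY_c$ is a $\tau$-local epimorphism for each $R \in \tau^\sharp(c)$.

\section{Descent along local epimorphisms}
\label{sec:descent}

\subsection{Sheaves of $\infty$-groupoids}
\label{sec:spaces}

A presheaf of Kan complexes $F$ on $\scC$ or on $\wC$ is a \emph{sheaf} if $\RMap(-,F)$ sends the augmentation of the \v{C}ech nerve of each covering to a weak equivalence. This condition is invariant under objectwise weak equivalences, so we may test it on an injectively fibrant replacement.

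Let $G$ be an injectively fibrant simplicial presheaf on $\scC$, and set
\begin{equation*}
	\wG(X) = \Map(X,G) \qquad \text{for } X \in \wC\,.
\end{equation*}
Then $\wG(\scY_c) = G(c)$. By Lemma~\ref{st:Cech} and~\ref{F:inj}, $G$ is a $\tau$-sheaf exactly if $G(c) \to \wG(T)$ is a weak equivalence for all $c$ and all $T \in \tau(c)$.

Suppose that $s$ is a section over a subpresheaf $A \subset X$. For a sheaf of sets, one extends $s$ to $x \in X(c)$ by choosing a covering inside $x^*A$ and gluing. The next lemma makes these choices coherently.

\begin{lemma}
\label{st:extension}
Let $\sigma$ be a homotopy coverage and $G$ an injectively fibrant $\sigma$-sheaf. Let $A \subset X$ be an inclusion in $\wC$ such that each sieve $x^*A$ is a pullback of a $\sigma$-covering sieve. Then the restriction $\rho \colon \wG(X) \to \wG(A)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\scK(c) \supset \sigma(c)$ be the set of sieves on $c$ which are pullbacks of $\sigma$-covering sieves, ordered by reverse inclusion. Form the plus construction
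\begin{equation*}
	G^+(c) = \hocolim_{R \in \scK(c)} \wG(R)\,.
\end{equation*}
We use the Bousfield--Kan model, whose $n$-simplices are the pairs $(R_0 \supset \cdots \supset R_n;\, s)$ with $R_i \in \scK(c)$ and $s \in \wG(R_0)_n$. We abbreviate this to $(R;s)$ if all $R_i$ equal $R$. Pulling back sieves and sections makes $G^+$ a simplicial presheaf, and $s \mapsto (\scY_c;s)$ is a monomorphism $\eta \colon G \to G^+$. At $c$ it factors as
\begin{equation*}
	G(c) \longrightarrow \hocolim_{T \in \sigma(c)} G(c)
	\longrightarrow \hocolim_{T \in \sigma(c)} \wG(T)
	\longrightarrow \hocolim_{R \in \scK(c)} \wG(R)\,.
\end{equation*}
The first map is a weak equivalence because $\scY_c$ is initial in $\sigma(c)$, and the second because $G$ is a $\sigma$-sheaf. The third is one by~\ref{F:cofinal}, whose hypothesis is the definition of a homotopy coverage. So $\eta$ is an injective trivial cofibration. As $G$ is fibrant, there is a morphism $r \colon G^+ \to G$ with $r\eta = 1$.

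For $s \in \wG(A)_n$ and $x \in X(c)$, let $x^*s$ be the restriction of $s$ along $x^*A \to A$. The formula
\begin{equation*}
	\varepsilon(s)(x) = r(x^*A;\, x^*s)
\end{equation*}
is natural in $c$ and $[n]$. It therefore defines a morphism $X \times \wG(A) \to G$, that is, a map $\varepsilon \colon \wG(A) \to \wG(X)$. If $x \in A(c)$, then $x^*A = \scY_c$ and $\varepsilon(s)(x) = r\eta(s(x)) = s(x)$. Thus $\rho\varepsilon = 1$.

For $t \in \wG(X)_n$, $x \in X(c)$ and an $n$-simplex $\alpha \colon [n] \to [1]$ of $\Delta^1$, put
\begin{equation*}
	h(t,\alpha)(x) = r\big( R_0 \supset \cdots \supset R_n;\, t_{|R_0} \big)\,,
	\qquad
	R_i = \begin{cases} \scY_c & \text{if } \alpha(i) = 0\,, \\ x^*A & \text{if } \alpha(i) = 1\,, \end{cases}
\end{equation*}
where $t$ is restricted along $R_0 \subset \scY_c \xrightarrow{x} X$. This is again natural in $c$ and $[n]$, so it defines a map $h \colon \wG(X) \times \Delta^1 \to \wG(X)$. At the vertex $0$ it is the identity, and at the vertex $1$ it is $\varepsilon\rho$.
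\end{proof}

For a simplicial presheaf $F$ on $\scC$ and $X \in \wC$, we write $(SF)(X) = \Map(QX,F)$.

\begin{proposition}
\label{st:spaces}
Let $\tau$ be a coverage and $F$ a presheaf of Kan complexes on $\scC$.
\begin{enumerate}
\item If $\tau$ is a homotopy coverage and $F$ is a $\tau$-sheaf, then $F$ is a $\tau^\sharp$-sheaf.
\item $F$ is a $\tau^\sharp$-sheaf if and only if $SF$ is a $\wtau$-sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an injectively fibrant replacement $F \to G$. By~\ref{F:Q} and~\ref{F:inj} there are natural weak equivalences
\begin{equation}
\label{eq:SF and G}
	(SF)(X) \longrightarrow \Map(QX,G) \longleftarrow \wG(X)\,,
\end{equation}
so we may work with $G$ and $\wG$ in place of $F$ and $SF$.

Ad~(1): Let $R$ be a sieve on $c$ containing $T \in \tau(c)$. Lemma~\ref{st:extension}, for $\sigma = \tau$ and the inclusion $T \subset R$, shows that the second map in $G(c) \to \wG(R) \to \wG(T)$ is a weak equivalence. So is the composite, and hence so is the first map.

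Ad~(2): The functor $G \mapsto \wG$ is the ordinary right Kan extension along $\scY$, so that $\Map(K,\wG) \cong \Map(\scY^*K,G)$ for simplicial presheaves $K$ on $\wC$. The restriction $\scY^*$ preserves monomorphisms and objectwise weak equivalences, and therefore $\wG$ is injectively fibrant. Moreover, $\scY^*$ sends the presheaf represented by $Z \in \wC$ to $Z$. It follows that $\wG$ satisfies descent for $\pi \colon Y \to X$ exactly if $\Map(X,G) \to \Map(\cC\pi,G)$ is a weak equivalence. By Lemma~\ref{st:Cech}, this says that
\begin{equation*}
	\wG(X) \longrightarrow \wG(\im\pi)
\end{equation*}
is a weak equivalence. If $G$ is a $\tau^\sharp$-sheaf, this holds for each $\tau$-local epimorphism $\pi$ by Lemma~\ref{st:extension} with $\sigma = \tau^\sharp$. For the converse, take $\pi$ to be the inclusion of a sieve $R \in \tau^\sharp(c)$.
\end{proof}

\subsection{Sheaves with values in a simplicial model category}
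\label{sec:M}

As in~\cite[Sec.~3.2]{Bunk}, the model categories $\Fun(\scC^\opp,\scM)^\tau$ and $\Fun(\wC^\opp,\scM)^\wtau$ are the left Bousfield localisations of the projective model structures at the morphisms $u \otimes m$. Here $u$ is the augmentation of the \v{C}ech nerve of a covering, $m \in \scM$ is cofibrant, and the tensor product is objectwise.\footnote{Replacing $u$ cofibrantly does not change the local objects. Neither does restricting $m$ to cofibrant replacements of the domains and codomains of the generating cofibrations~\cite[Prop.~3.2]{Hovey}. The localisations therefore exist by~\cite[Thm.~4.1.1]{Hirschhorn} and~\cite[Thm.~4.7]{Barwick}.} For $\scM = \sSet$ the local objects are the sheaves of Section~\ref{sec:spaces}, since $\RMap(K \otimes m,F) \simeq \Map(m,\RMap(K,F))$.

The tensor--cotensor adjunction of $\scM$ gives adjoint functors $Re_\scM \dashv S_\scM$, where
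\begin{equation}
\label{eq:Re and S}
	(Re_\scM E)(c) = \int^{X \in \wC} QX(c) \otimes E(X)\,,
	\qquad
	(S_\scM F)(X) = \int_{c \in \scC} F(c)^{QX(c)}\,.
\end{equation}
For $m \in \scM$ and an $\scM$-valued presheaf $F$ on $\scC$ or on $\wC$, let $F_m$ be the simplicial presheaf $\Map(m,F(-))$. Since $\Map(m,-)$ preserves ends and cotensors, we have
\begin{equation}
\label{eq:S and m}
	(S_\scM F)_m \cong S(F_m)\,.
\end{equation}

\begin{lemma}
\label{st:formal}
The following statements hold.
\begin{enumerate}
\item The functor $S_\scM$ is right Quillen for the projective model structures.
\item If $F$ is objectwise fibrant, then $S_\scM F \cong \hoRan_\scY F$.
\item An objectwise fibrant presheaf $F$ on $\scC$ or on $\wC$ is a sheaf if and only if $F_m$ is a sheaf for each cofibrant $m \in \scM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad~(1): Let $F \to F'$ be an objectwise fibration and $m \to m'$ a cofibration, one of them trivial. By~\eqref{eq:S and m}, a lifting problem of $m \to m'$ against $(S_\scM F)(X) \to (S_\scM F')(X)$ is the same as a lifting problem of $\emptyset \to QX$ against $F_{m'} \to F_m \times_{F'_m} F'_{m'}$. The last morphism is an objectwise trivial fibration and $QX$ is projectively cofibrant, so a lift exists.

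Ad~(2): For $x \in \scC_{/X}$, let $c_x$ be its domain and $N_x$ the nerve of the category of objects of $\scC_{/X}$ under $x$. The formula in~\ref{F:Q} says that $QX \cong \int^{x} N_x \times \scY_{c_x}$. By the Yoneda Lemma, $(S_\scM F)(X) \cong \int_x F(c_x)^{N_x}$. This is the Bousfield--Kan homotopy limit of $F$ over $(\scC_{/X})^\opp$, with simplices oriented as in $\scC_{/X}$.

Ad~(3): For cofibrant $m$, the adjunction $(-) \otimes m \dashv (-)_m$ is a simplicial Quillen adjunction of projective model structures, and its left adjoint preserves all objectwise weak equivalences. Hence $\RMap(u \otimes m,F) \simeq \RMap(u,F_m)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{st:main} and~\ref{st:general}]
By Lemma~\ref{st:formal}(3) and~\eqref{eq:S and m}, Proposition~\ref{st:spaces} holds for objectwise fibrant $\scM$-valued presheaves, with $S_\scM$ in place of $S$. Its second part, together with Lemma~\ref{st:formal}(2), is the first assertion of Theorem~\ref{st:general}. The two consequences follow from Lemma~\ref{st:formal}(1) and~\ref{F:loc}. Its first part shows that a homotopy coverage satisfies the condition in Theorem~\ref{st:general}(2), which proves Theorem~\ref{st:main}.
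\end{proof}

\section{A coverage for which descent fails}
\label{sec:counterexample}

\subsection{The site}

Let $\scC$ be the poset with elements $a_n^s$, $b_n^{st}$ and $p_n^t$, for $n \geq 0$ and $s,t \in \{0,1\}$, whose order is generated by
\begin{equation}
\label{eq:relations}
	a_n^r > b_n^{st}\,, \qquad
	b_n^{st} > a_{n+1}^s\,, \qquad
	b_n^{st} > p_n^t\,, \qquad
	p_n^s > b_{n+1}^{st}
\end{equation}
for all $n \geq 0$ and $r,s,t \in \{0,1\}$. There is a morphism $d \to c$ if $d \leq c$. We regard down-sets of $\scC$ as subpresheaves of the terminal presheaf. Then $\scY_c$ is $\dn c = \{d : d \leq c\}$, and pullbacks of sieves are intersections. Put
\begin{equation*}
	L_n = \big\{ b_k^{st},\, p_k^t,\, a_{k+1}^s : k \geq n,\ s,t \in \{0,1\} \big\}\,,
	\qquad
	T_n^s = \dn b_n^{s0} \cup \dn b_n^{s1}\,.
\end{equation*}
From~\eqref{eq:relations} we read off
\begin{equation}
\label{eq:downsets}
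\begin{aligned}
	\dn a_n^r &= \{a_n^r\} \cup L_n\,, &\qquad
	\dn b_n^{st} &= \{b_n^{st}, a_{n+1}^s, p_n^t\} \cup L_{n+1}\,,
	\\
	\dn p_n^t &= \{p_n^t\} \cup T_{n+1}^t\,, &
	T_n^s &= \{b_n^{s0}, b_n^{s1}, a_{n+1}^s, p_n^0, p_n^1\} \cup L_{n+1}\,.
\end{aligned}
\end{equation}
Let $\tau$ consist of the identity families, the two families $\{b_n^{s0} \to a_n^r,\ b_n^{s1} \to a_n^r\}$ for $s = 0,1$ on each $a_n^r$, and the families $\{p_n^t \to b_n^{st}\}$. The non-maximal covering sieves are thus $T_n^0$ and $T_n^1$ on $a_n^r$, and $\dn p_n^t$ on $b_n^{st}$.

\begin{lemma}
\label{st:is coverage}
The collection $\tau$ is a coverage.
\end{lemma}

\begin{proof}
Given $T \in \tau(c)$ and $d < c$ with $d \notin T$, we need a covering sieve on $d$ which is contained in $T$. First let $T = T_n^s$. Then $d$ is either $b_n^{1-s,t}$, where we take $\dn p_n^t$, or $a_{n+1}^{1-s}$, where we take $T_{n+1}^0$. Now let $T = \dn p_n^t$ and $c = b_n^{st}$. If $d = a_{n+1}^s$, we take $T_{n+1}^t$. Otherwise $d \in L_{n+1}$, and the first case provides a covering sieve contained in $T_{n+1}^t \subset T$.
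\end{proof}

\subsection{The sheaf}

Let $K_n = K(\mathbb{Z}/2,n)$ and $E_n$ be the simplicial abelian groups which correspond, under the Dold--Kan equivalence, to $\mathbb{Z}/2$ in degree $n$ and to the complex $\mathbb{Z}/2 \xrightarrow{1} \mathbb{Z}/2$ in degrees $n+1$ and $n$. Then $E_n$ is contractible, and $E_n \to K_{n+1}$ is a Kan fibration with fibre $K_n$. We obtain strictly commutative, homotopy cartesian squares of Kan complexes
\begin{equation}
\label{eq:square}
\begin{tikzcd}
	K_n \ar[r] \ar[d] & E_n \ar[d] \\
	{*} \ar[r] & K_{n+1}
\end{tikzcd}
\end{equation}
Let $\scD$ be the poset generated by $v_n > w_n^t > v_{n+1}$, for $n \geq 0$ and $t \in \{0,1\}$. Joined corner to corner, the squares~\eqref{eq:square} form a presheaf $H$ on $\scD$ with $H(v_n) = K_n$, $H(w_n^0) = E_n$ and $H(w_n^1) = *$. The assignment
\begin{equation*}
	\varphi \colon \scC \to \scD\,, \qquad
	a_n^r \mapsto v_n\,, \quad b_n^{st} \mapsto w_n^t\,, \quad p_n^t \mapsto w_n^t
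\end{equation*}
is order-preserving by~\eqref{eq:relations}. We define $F = \varphi^*H$.

\begin{lemma}
\label{st:is sheaf}
The presheaf $F$ is a $\tau$-sheaf.
\end{lemma}

\begin{proof}
Descent for $\dn p_n^t$ holds because $F(b_n^{st}) \to F(p_n^t)$ is an identity. By~\eqref{eq:downsets}, $T_n^s$ is the union of the representables $\dn b_n^{s0}$ and $\dn b_n^{s1}$, whose intersection is $\dn a_{n+1}^s$. For an injectively fibrant replacement $F \to G$ we thus have
\begin{equation*}
	\wG(T_n^s) = G(b_n^{s0}) \times_{G(a_{n+1}^s)} G(b_n^{s1})\,,
\end{equation*}
and by~\ref{F:inj} this is a homotopy pullback. Descent for $T_n^s$ therefore says that~\eqref{eq:square} is homotopy cartesian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{st:counterexample}]
Let $P = T_0^0 \cap T_0^1 = \{p_0^0,p_0^1\} \cup L_1$. By Lemma~\ref{st:is coverage}, each $d \in T_0^0$ has a covering sieve contained in $T_0^1$, and hence in $P$. So the inclusion $P \subset T_0^0$ is a $\tau$-local epimorphism. Its \v{C}ech nerve is constant with value $P$. If $SF \cong \hoRan_\scY F$ were a $\wtau$-sheaf, then
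\begin{equation*}
	(SF)(T_0^0) \longrightarrow (SF)(P)
\end{equation*}
would be a weak equivalence. By Lemma~\ref{st:is sheaf} and~\eqref{eq:SF and G}, the source is equivalent to $F(a_0^0) = K_0$, which consists of two points.

We show that the target is contractible. Let $\Pi \subset P$ be the subposet of all $p_n^t$. The elements of $P$ are $p_n^s$, $b_{n+1}^{st}$ and $a_{n+2}^s$, for $n \geq 0$. By~\eqref{eq:downsets}, the elements of $\Pi$ above any one of these three are $p_n^s$ and the $p_k^0, p_k^1$ with $k < n$, and $p_n^s$ is the least of them. Hence~\ref{F:cofinal} gives
\begin{equation*}
	(SF)(P) \cong \holim_{P^\opp} F \simeq \holim_{\Pi^\opp} F \simeq *\,,
\end{equation*}
since each $F(p_n^t)$ is contractible. Thus $SF$ is not a $\wtau$-sheaf.
\end{proof}

\begin{remark}
The pullback of $T_n^0$ to $a_{n+1}^1$ is $L_{n+1}$. It contains exactly two covering sieves, $T_{n+1}^0$ and $T_{n+1}^1$, and these are incomparable. The poset~\eqref{eq:refinements} is therefore non-empty but disconnected, so that the cofinality step in Lemma~\ref{st:extension} is not available for this site.
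\qen
\end{remark}

\begin{small}
\begin{thebibliography}{AGV72}
\addcontentsline{toc}{section}{References}

\bibitem[AGV72]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4), Tome~1}.
\newblock Lecture Notes in Mathematics 269. Springer, 1972.

\bibitem[Bar10]{Barwick}
C.~Barwick.
\newblock On left and right model categories and left and right Bousfield localizations.
\newblock {\em Homology Homotopy Appl.}, 12(2):245--320, 2010.

\bibitem[Bun20]{Bunk}
S.~Bunk.
\newblock Homotopy sheaves on generalised spaces.
\newblock arXiv:2003.00592.

\bibitem[DHI04]{DHI}
D.~Dugger, S.~Hollander, and D.\,C. Isaksen.
\newblock Hypercovers and simplicial presheaves.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136(1):9--51, 2004.

\bibitem[Dug01]{Dugger}
D.~Dugger.
\newblock Universal homotopy theories.
\newblock {\em Adv. Math.}, 164(1):144--176, 2001.

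\bibitem[GM26]{GM}
C.~Glass and E.~Minichiello.
\newblock Hypercovers in differential geometry.
\newblock 2026. arXiv:2602.11971.

\bibitem[Hir03]{Hirschhorn}
P.\,S. Hirschhorn.
\newblock {\em Model categories and their localizations}.
\newblock Mathematical Surveys and Monographs 99. American Mathematical Society, 2003.

\bibitem[Hov01]{Hovey}
M.~Hovey.
\newblock Spectra and symmetric spectra in general model categories.
\newblock {\em J. Pure Appl. Algebra}, 165(1):63--127, 2001.

\bibitem[Hoy14]{Hoyois}
M.~Hoyois.
\newblock A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula.
\newblock {\em Algebr. Geom. Topol.}, 14(6):3603--3658, 2014. arXiv:1309.6147.

\bibitem[Joh02]{Johnstone}
P.\,T. Johnstone.
\newblock {\em Sketches of an elephant: a topos theory compendium. Vol.~2}.
\newblock Oxford Logic Guides 44. Oxford University Press, 2002.

\bibitem[Lur09]{HTT}
J.~Lurie.
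\newblock {\em Higher topos theory}.
\newblock Annals of Mathematics Studies 170. Princeton University Press, 2009.

\end{thebibliography}
\end{small}

\end{document}
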